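\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbU}{\mathbb U}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\fru}{\mathfrak u}
\newcommand{\frS}{\mathfrak S}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
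\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Rees}{Rees}

\begin{document}

\title{Geometric translations of $(\varphi,\Gamma)$-modules for $\GL_n(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

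\begin{abstract}
Let $K$ be a $p$-adic field. Using the subregular finite $W$-algebra, we let the translation functors of $\gl_n(K)$ act on $(\varphi,\Gamma)$-modules of rank $n$ over the Robba ring of $K$. We prove that on the universal family they are given by pullback and derived pushforward along the change of weights maps, for arbitrary Sen weights and arbitrary walls. This extends a theorem of Z.~Wu for $\GL_2(\Q_p)$ and integral weights. We deduce it from a statement on the whole stack of $(\varphi,\Gamma)$-modules: tensoring with an exterior power of the standard representation is a Hecke operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $n\geq 2$. The categorical $p$-adic Langlands program of Emerton, Gee and Hellmann \cite{EGH} suggests that translation functors for $\GL_n(K)$ should be visible in the geometry of the stack of $(\varphi,\Gamma)$-modules. Wu \cite{Wu} proved a result of this kind for $\GL_2(\Q_p)$. We formulate and prove it for all $n$, all $K$ and all Sen weights.

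\subsection{Translations and change of weights}\label{ss:introweights}
Fix a finite extension $L$ of $\Q_p$ such that $\Sigma=\Hom_{\Q_p}(K,L)$ has $d=[K:\Q_p]$ elements. Put $\frg=\gl_n(K)\otimes_{\Q_p}L=\gl_n^\Sigma$, with Weyl group $W=\frS_n^\Sigma$. For $\bh=(h_{\sigma,i})\in(L^n)^\Sigma$, let $\frm_\bh\subset Z(\frg)$ be the kernel of the infinitesimal character attached to the highest weight
\[\lambda_\bh=(h_{\sigma,n}-(n-1),\dots,h_{\sigma,2}-1,h_{\sigma,1})_{\sigma\in\Sigma},\]
and let $\pr_\bh$ denote the $\frm_\bh$-primary part. If $\bh'-\bh$ is integral, let $V$ be the irreducible representation with extremal weight $\bh'-\bh$. The translation functor on modules with generalized infinitesimal character $\frm_\bh$ is
\[T_\bh^{\bh'}=\pr_{\bh'}(-\otimes_LV).\]
It also acts on locally analytic representations of $\GL_n(K)$ \cite{JLS}.

Call $\bh$ \emph{dominant} if $h_{\sigma,i}-h_{\sigma,i'}\notin\Z_{>0}$ whenever $i<i'$. We write $\bh\succeq\bh'$ if both weights are dominant, $\bh-\bh'$ is integral, and the stabilizers satisfy $W_\bh\subset W_{\bh'}$. Let $\frX_n$ be the stack of $(\varphi,\Gamma)$-modules of rank $n$ over the Robba ring of $K$, and let $(\frX_n)^\wedge_\bh$ be its completion along the locus of Sen weights $\bh$. For $\bh\succeq\bh'$ there is a change of weights map
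\[f_{\bh,\bh'}:(\frX_n)^\wedge_\bh\longrightarrow(\frX_n)^\wedge_{\bh'}.\]
It replaces $D$ by another lattice in $D[1/t]$. For integral weights it forgets some steps of the Hodge filtration and renumbers the others. This map is due to Ding \cite{Ding24} on points and to Wu \cite[\S1.3, \S3]{Wu} in families; we give a construction in \S\ref{ss:change}. Wu asks \cite[Question 1.4]{Wu} whether the conjectural functor of \cite{EGH} turns translations into pushforward and pullback along such maps. He also states the corresponding property of the conjectural kernel $\cL_\infty$ of that functor.

\subsection{The case of $\GL_2(\Q_p)$}
By Dospinescu \cite{Dos} and Colmez \cite{Col}, a $(\varphi,\Gamma)$-module $D$ of rank two for $\Q_p$ is a $\gl_2$-module, on which $E_{11},E_{12},E_{21}$ act by
\begin{equation}\label{eq:operators}
\nabla,\qquad t,\qquad -t^{-1}P(\nabla).
\end{equation}
Here $P$ is the Sen polynomial. Ding \cite{Ding23} showed that the translations of $D$ are again $(\varphi,\Gamma)$-modules and computed them over a field. Wu's main theorem \cite[Thm.~1.3]{Wu} treats the universal family, for $\bh$ regular integral and $\bh'=0$: translation to the wall is pullback along $f_{\bh,0}$, and translation out of the wall is derived pushforward.

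Beyond $\GL_2(\Q_p)$ the first difficulty is to state such a theorem, because no action of $\frg$ on $D$ is available; see \cite[\S1.4]{Wu} and \cite[\S1.1]{Wang}. The closest result in higher rank that we know is due to Z.~Wang \cite[Thm.~B]{Wang}. He matches change of weights with translation between regular weights, for the representations that Ding attaches to non-critical crystabelline points.

\subsection{The subregular $W$-algebra}
The operators \eqref{eq:operators} make sense in every rank. Our starting point is that in rank $n$ they satisfy the relations of the finite $W$-algebra $\cW$ of $\gl_n$ at a subregular nilpotent element. By Skryabin's equivalence, $D$ is then the space of Whittaker vectors of a $\gl_n$-module whose infinitesimal character is given by the Sen polynomial. For general $K$ we replace $D$ by the Rees module of the lattices $\prod_\sigma t_\sigma^{k_\sigma}D$, which is a module over $\cW^{\otimes\Sigma}$.

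In this way every family $D$ gives a $U(\frg)$-module $\bbM(D)$. We show in Proposition \ref{prop:tensor} that for each algebraic representation $V$ there is a $(\varphi,\Gamma)$-module $D\circledast V$ of rank $n\dim V$ with
\[\bbM(D)\otimes_LV=\bbM(D\circledast V).\]
Thus the usual translation functors of $\frg$ act on $(\varphi,\Gamma)$-modules. For $\GL_2(\Q_p)$ they are those of Ding and Wu (Remark \ref{rem:Ding}).

\subsection{Geometric translations of $(\varphi,\Gamma)$-modules}
By a chart we mean a formally smooth map from a rigid space to $\frX_n$. Mikami \cite{Mik} has shown that $\frX_n$ is an Artin stack, so charts cover it. Our main result is as follows.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $n\geq2$ and $K$ be arbitrary, and let $\bh\succeq\bh'$ be weights in $(L^n)^\Sigma$. Put $f=f_{\bh,\bh'}$, and let $D_\bh$ and $D_{\bh'}$ be the universal $(\varphi,\Gamma)$-modules on its source and target.
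\begin{enumerate}
\item On every family of weight $\bh$ there is an isomorphism
\[T_\bh^{\bh'}D_\bh\simeq f^*D_{\bh'}.\]
\item On every chart of $\frX_n$ there is an isomorphism
\[T_{\bh'}^\bh D_{\bh'}\simeq Rf_*D_\bh.\]
In particular $Rf_*D_\bh$ is a $(\varphi,\Gamma)$-module placed in degree zero. Its rank is $n\,|W_{\bh'}/W_\bh|$.
\end{enumerate}
Both isomorphisms respect the action of $Z(\frg)$. They are natural in the family and in the chart respectively.
\end{theorem}

Wu's theorem is the case $n=2$, $K=\Q_p$, $\bh'=0$. Part (2) follows from a result which involves neither a choice of weights nor a completion. Let $\wedge^j_\sigma$ be the $j$-th exterior power of the standard representation of the $\sigma$-factor of $\frg$. For a family $D$ on $Y$, let $\pi:\cH_{\sigma,j}(D)\to Y$ be the space of $(\varphi,\Gamma)$-submodules $t_\sigma D\subset D'\subset D$ such that $D/D'$ has rank $j$ over $\cR/t_\sigma$.

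\begin{theorem}[Theorem \ref{thm:Hecke}]\label{thm:introHecke}
On every chart of $\frX_n$, and for all $\sigma$ and $j$, there is a natural isomorphism
\[D\circledast\wedge^j_\sigma\simeq R\pi_*D'.\]
\end{theorem}

We prove this by identifying both sides with the lattice
\[t_\sigma D_S+Q(\nabla)D_S\ \subset\ D_S,\]
where $D_S$ is obtained from $D$ by adjoining a universal monic factor $Q$ of degree $j$ of the $\sigma$-Sen polynomial. For $\GL_2(\Q_p)$ this lattice appears in Wu's proof, where it comes from a calculation with the Casimir operator. In general we determine the translation bimodules of $\cW$ by localization and unique factorization. On the geometric side we follow Wu in reducing to the Grothendieck--Springer resolution. In place of his flatness statement for $\GL_2(\Q_p)$ we prove a transversality statement for all $n$ and $K$ (Proposition \ref{prop:transversal}).

\subsection{Relation with the categorical conjecture}
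The modules $\bbM(D)$ have the translation property expected of $\cL_\infty$ in \cite[(1.3), (1.4)]{Wu}, up to the duality $\lambda\mapsto-w_0\lambda$ on weights.

\begin{corollary}[Corollary \ref{cor:M}]
In the situation of Theorem \ref{thm:intro} there are isomorphisms of sheaves of $U(\frg)$-modules on charts
\[T_\bh^{\bh'}\bbM(D_\bh)\simeq f^*\bbM(D_{\bh'}),\qquad T_{\bh'}^\bh\bbM(D_{\bh'})\simeq Rf_*\bbM(D_\bh).\]
\end{corollary}

Like \cite[Cor.~1.6]{Wu}, this is a statement about the Lie algebra. We do not construct $\cL_\infty$ or an action of $\GL_n(K)$, so we do not settle \cite[Question 1.4]{Wu} itself. We note that the Whittaker datum behind $\bbM$ is a Lie algebra counterpart of the one used by Breuil and Ding \cite{BD} to extract $(\varphi,\Gamma)$-modules from locally analytic representations.

\subsection{Outline}
In \S\ref{s:GS} we compute the direct images of the tautological bundles on partial Grothendieck--Springer resolutions. In \S\ref{s:change} we construct the spaces $\cH_{\sigma,j}(D)$, relate them to change of weights and prove transversality. Translations are defined and computed in \S\ref{s:translation}. The two computations are compared in \S\ref{s:geometric}, which ends with an extension to rank $n$ of one of Ding's pointwise formulas.

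\subsection{Notation}\label{ss:notation}
Put $K_m=K(\mu_{p^m})$, $\Gamma=\Gal(K_\infty/K)$ and $\Gamma_m=\Gal(K_\infty/K_m)$. The cyclotomic character $\epsilon$ has Sen weight $1$. For an affinoid $L$-algebra $A$ we write $\cR_A$, $\cR_A^r$ and $\cR_A^{[s,r]}$ for the Robba rings of $K$ in \cite{KPX}. The last two are the rings of functions on the relative annuli $\Sp(A)\times\bbU^r$ and $\Sp(A)\times\bbU^{[s,r]}$. A $(\varphi,\Gamma)$-module $D$ is finite projective. For small $r$ it has a model $D^r$, which we also regard as a vector bundle \cite[Prop.~2.2.7]{KPX}. The derivative of the $\Gamma$-action is $\nabla$. We have $\nabla t=t$ and $\nabla\cR_A\subset t\cR_A$.

Up to a unit $t=\prod_\sigma t_\sigma$ \cite[Not.~6.2.7]{KPX}. For $k\in\Z^\Sigma$ put $t^k=\prod_\sigma t_\sigma^{k_\sigma}$. Let $A_{\sigma,m}=A\otimes_{\sigma,K}K_m$. The zero locus of $t_\sigma$ in $\Sp(A)\times\bbU^r$ is the disjoint union of the $\Sp(A_{\sigma,m})$ for $m\geq m(r)$. Completing $D^r$ there gives a projective $A_{\sigma,m}[[t]]$-module $D^{m,+}_{\dif,\sigma}$, whose reduction modulo $t$ is the Sen module $D^m_{\Sen,\sigma}$. Frobenius identifies level $m+1$ with the scalar extension of level $m$. We always take $r$ so small that $\gamma\in\Gamma_m$ acts on $D^m_{\Sen,\sigma}$ by $\exp(\log\epsilon(\gamma)\,\nabla)$ for $m\geq m(r)$. By Beauville--Laszlo gluing, $(\varphi,\Gamma)$-lattices in $D^r[1/t]$ correspond to families of $\Gamma$-stable projective lattices in the $D^{m(r),+}_{\dif,\sigma}[1/t]$, compatibly with base change \cite[Prop.~A.3]{Wu}.

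The Herr complex of a family is perfect in degrees $[0,2]$ and commutes with base change \cite[\S4.4]{KPX}. Over a finite extension of $L$, write $h^i(M)=\dim H^i(M)$. Then $h^0(M)\leq\rk M$, and \cite[Thm.~2.3.11]{KPX} gives
\[h^1(M)=d\rk M+h^0(M)+h^2(M),\qquad h^2(M)=h^0(M^\vee(\epsilon)).\]

\section{The Grothendieck--Springer resolution}\label{s:GS}

\subsection{Symmetric polynomials}
Fix $0\leq j\leq n$. We put
\begin{gather*}
Z=L[x_1,\dots,x_n]^{\frS_n}\ \subset\ S=L[x_1,\dots,x_n]^{\frS_j\times\frS_{n-j}},\\
Q(X)=\prod_{i\leq j}(X-x_i),\quad \bar Q(X)=\prod_{i>j}(X-x_i),\quad P=Q\bar Q,\quad P^\sharp(X)=Q(X-1)\bar Q(X).
\end{gather*}
The ring $S$ is a polynomial ring, free of rank $\binom nj$ over $Z$. It classifies the monic factors of degree $j$ of $P$. We write $N_S=S\otimes_ZN$ and $Z_1=Z[X]/P$.

\begin{lemma}\label{lem:symmetric}
\begin{enumerate}
\item The coefficients of $P$ and $P^\sharp$ generate the $L$-algebra $S$.
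\item The rings $S[X]/Q$ and $S[X]/\bar Q$ are free over $Z_1$, of ranks $\binom{n-1}{j-1}$ and $\binom{n-1}{j}$. For a $Z_1$-module $N$ we have, functorially in $N$,
\[N_S/QN_S\simeq N^{\oplus\binom{n-1}{j-1}},\qquad N_S/\bar QN_S\simeq QN_S=\ker(\bar Q:N_S\to N_S).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $k$-th power sums of the roots of $P^\sharp$ and $P$ differ by $\sum_{i\leq j}((x_i+1)^k-x_i^k)$. By induction on $k$, the subalgebra in question contains all power sums of $x_1,\dots,x_j$. So it contains the coefficients of $Q$ and of $\bar Q=P/Q$.

(2) If $j\geq1$, setting $X=x_1$ identifies $Z_1\subset S[X]/Q$ with the invariants of $\frS_1\times\frS_{n-1}$ and of $\frS_1\times\frS_{j-1}\times\frS_{n-j}$. This gives freeness for $Q$, and $\bar Q$ is similar. Hence
\[0\to S[X]/\bar Q\xrightarrow{\ Q\ }S[X]/P\to S[X]/Q\to0\]
splits over $Z_1$, as does the sequence with $Q$ and $\bar Q$ exchanged. Tensor both with $N$.
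\end{proof}

\subsection{Direct images of the tautological bundles}
Let $C$ be a Noetherian $L$-algebra, and let $N$ be a projective $C$-module of rank $n$ with an endomorphism $\theta$. The characteristic polynomial makes $C$ a $Z$-algebra, and $N$ is a $Z_1$-module with $X=\theta$. On the Grassmannian $\Gr_j(N)$ of quotients of rank $j$ we have the sequence $0\to\cK\to N\otimes\cO\to\cQ\to0$. The scheme $\Gr_j(N)^\theta$ of $\theta$-stable quotients is the zero scheme of the section of $\mathcal Hom(\cK,\cQ)$ induced by $\theta$. It is an $S$-scheme: $Q$ and $\bar Q$ map to the characteristic polynomials of $\theta$ on $\cQ$ and $\cK$.

We call $(N,\theta)$ \emph{transversal} if this section is regular, that is, if its $j(n-j)$ components form a regular sequence at each of its zeros.

\begin{proposition}\label{prop:GS}
Suppose that $(N,\theta)$ is transversal, and let $f:\Gr_j(N)^\theta\to\Spec C$. Then the natural maps
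\[C_S\to Rf_*\cO,\qquad N_S/Q(\theta)N_S\to Rf_*\cQ\]
are isomorphisms.
\end{proposition}
\begin{proof}
We may assume $0<j<n$. Consider first the universal case $\Spec C=\gl_n$. For a composition $(n_1,\dots,n_k)$ of $n$, the variety of pairs consisting of $\theta$ and a stable flag of this type is smooth of dimension $n^2$. The derived direct image of its structure sheaf on $\gl_n$ is
\begin{equation}\label{eq:BK}
\cO_{\gl_n}\otimes_ZL[x_1,\dots,x_n]^{\frS_{n_1}\times\dots\times\frS_{n_k}},
\end{equation}
see \cite[Lem.~3.2]{BaK} and \cite[Lem.~2.1]{Wu}. So the universal pair is transversal and the first map is an isomorphism.

Let $\cE$ be a bundle of rank $e$ with an endomorphism, and let $g$ be the projection from the scheme of stable lines $\ell\subset\cE$. This scheme is the zero locus of a section of the relative tangent bundle of $\mathbb P(\cE)$. If the section is regular, then $\ell=\cO(-1)$ has a Koszul resolution by the sheaves $\Omega^k(-1)$, $0\leq k\leq e-1$. By Bott's formula their only nonzero direct image is $R^{e-1}$ of $\Omega^{e-1}(-1)$, which is $\cE$ by Serre duality. Thus $Rg_*\ell=\cE$.

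Now let $F$ be the variety of triples $(\theta,\ell\subset\cK)$ with $\ell$ and $\cK$ stable. We push $\ell$ forward to $\gl_n$ in two ways. The sections involved are regular, since all the varieties are smooth of dimension $n^2$. Forgetting $\ell$ first gives $Rf_*\cK$. The map that forgets $\cK$ is locally the base change of a resolution for $\gl_{n-1}$ along the smooth map $(\theta,\ell)\mapsto\theta|_{N/\ell}$. By \eqref{eq:BK} it sends $\cO_F$ to a free module of rank $\binom{n-1}{j}$. Therefore $Rf_*\cK\simeq N^{\oplus\binom{n-1}{j}}$ lies in degree zero, and $Rf_*\cQ=N_S/f_*\cK$. By Cayley--Hamilton,
\[Q(\theta)N_S\subset f_*\cK\subset\ker\bar Q(\theta).\]
Lemma \ref{lem:symmetric} shows that these are equalities.

In general we may suppose that $N$ is free, so that $\theta$ is a map $\Spec C\to\gl_n$. The universal Koszul complex is a flat resolution over $\gl_n$. So transversality says that $\Spec C$ is Tor-independent of the universal $\Gr_j(N)^\theta$. The two universal direct images are locally free by Lemma \ref{lem:symmetric}, and we conclude by Tor-independent base change.
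\end{proof}

\section{Change of weights}\label{s:change}

\subsection{Hecke correspondences}
Let $D$ be a $(\varphi,\Gamma)$-module of rank $n$ on $Y=\Sp(A)$. Fix $\sigma$ and $j$, and view $A$ as a $Z$-algebra by the $\sigma$-Sen polynomial. For an affinoid $A$-algebra $A'$, let $\cH_{\sigma,j}(D)(A')$ be the set of $(\varphi,\Gamma)$-submodules $t_\sigma D_{A'}\subset D'\subset D_{A'}$ such that $D_{A'}/D'$ is projective of rank $j$ over $\cR_{A'}/t_\sigma$. Such a quotient has projective dimension at most one over $\cR_{A'}$, so its kernel is automatically finite projective.

\begin{lemma}\label{lem:Hecke}
The functor $\cH_{\sigma,j}(D)$ is represented by the analytification of a projective $A$-scheme $\cH$ with
\[\cH\otimes_AA_{\sigma,m}=\Gr_j(D^m_{\Sen,\sigma})^\nabla\qquad(m\geq m(r)).\]
There is a $Z$-algebra map $S\to\cO(\cH)$ which sends $Q$ and $\bar Q$ to the characteristic polynomials of $\nabla$ on $D/D'$ and $D'/t_\sigma D$. The $\sigma$-Sen polynomial of the universal $D'$ is $P^\sharp$.
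\end{lemma}
\begin{proof}
Put $N=A'\otimes_AD^m_{\Sen,\sigma}$. By gluing, $D'$ is given by a $\Gamma$-stable projective quotient of rank $j$ of $K_{m'}\otimes_{K_m}N$, for some $m'\geq m$. Its kernel is stable under $\nabla$, hence under the $K_{m'}$-linear operators $\exp(\log\epsilon(\gamma)\,\nabla)$ for $\gamma\in\Gamma_m$. It is therefore stable under the action of $\Gamma_m$ on the factor $K_{m'}$ alone, and it descends to $N$.

The group $\Gamma$ acts semilinearly on $\Gr_j(D^m_{\Sen,\sigma})^\nabla$, and $\Gamma_m$ acts trivially. Galois descent along $A\to A_{\sigma,m}$ gives $\cH$. The two characteristic polynomials are $\Gamma$-invariant, so they descend too. Finally, $D'/t_\sigma D'$ is an extension of $D'/t_\sigma D$ by $t_\sigma D/t_\sigma D'$, and $\nabla$ has characteristic polynomial $Q(X-1)$ on the latter.
\end{proof}

\subsection{The change of weights maps}\label{ss:change}
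Let $\bh\succeq\bh'$, let $D\in(\frX_n)^\wedge_\bh(A)$, and put $\Lambda=D^{m,+}_{\dif,\sigma}$. A power of $\prod_i(\nabla-h_{\sigma,i}-k)$ kills $t^k\Lambda/t^{k+1}\Lambda$. Hence $\Lambda=\prod_{c\in L}\Lambda_c$ is the product of the generalized eigenspaces of $\nabla$. The module $\Lambda_c$ is projective over $A_{\sigma,m}$ of rank
\[r_\bh(c)=\#\{i:\ c-h_{\sigma,i}\in\Z_{\geq0}\},\]
and $t\Lambda_{c-1}$ is a direct summand of it. For fixed $c$, the modules $t^k\Lambda_{c-k}$ ($k\in\Z$) thus form a flag. Since $\bh\succeq\bh'$, one member of this flag has rank $r_{\bh'}(c)$. Call it $\Lambda'_c$.

Choosing complements to $t\Lambda'_{c-1}$ in $\Lambda'_c$, we see that $\Lambda'=\prod_c\Lambda'_c$ is a $\Gamma$-stable projective lattice with weights $\bh'_\sigma$. We define $f_{\bh,\bh'}(D)\subset D[1/t]$ by gluing these lattices. The construction commutes with base change, and $f_{\bh',\bh''}f_{\bh,\bh'}=f_{\bh,\bh''}$. For integral weights the flag is the Hodge filtration of $K_m\otimes_KD_{\mathrm{pdR}}(D)$ by \cite[Prop.~A.6]{Wu}, so this is the map of \cite[\S1.3]{Wu}. If $k\in\Z^\Sigma$ is viewed as a central weight, then $f_{\bh,\bh+k}(D)=t^kD$.

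\begin{definition}\label{def:elementary}
A pair $\bh\succeq\bh'$ is \emph{elementary of type $(\sigma,I)$} if $\bh-\bh'$ is the indicator function of $\{\sigma\}\times I$, where $I\subset\{1,\dots,n\}$. We then put $j=|I|$, and let $\frn$ be the maximal ideal of $S$ at which
\[Q=\prod_{i\in I}(X-h'_{\sigma,i}),\qquad \bar Q=\prod_{i\notin I}(X-h'_{\sigma,i}).\]
\end{definition}

For such a pair the sets $\{h_{\sigma,i}\}_{i\in I}$ and $\{h_{\sigma,i}\}_{i\notin I}$ are disjoint, because $W_\bh\subset W_{\bh'}$.

\begin{lemma}\label{lem:elementary}
Let $\bh\succeq\bh'$ be elementary of type $(\sigma,I)$, and put $f=f_{\bh,\bh'}$.
\begin{enumerate}
\item If $D\in(\frX_n)^\wedge_\bh(A)$, then $t_\sigma f(D)$ is the preimage in $D$ of the sum of the generalized eigenspaces of $\nabla$ on $D/t_\sigma D$ for the eigenvalues $h_{\sigma,i}$, $i\in I$.
\item If $\Delta\in(\frX_n)^\wedge_{\bh'}(A)$, then $\Sp(A)\times_{(\frX_n)^\wedge_{\bh'}}(\frX_n)^\wedge_\bh$ is the open and closed subspace of $\cH_{\sigma,j}(\Delta)$ on which $\frn$ is nilpotent.
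\end{enumerate}
\end{lemma}
\begin{proof}
(1) Comparing ranks, $\Lambda'_c=t^{-1}\Lambda_{c+1}$ if $c+1\in\{h_{\sigma,i}\}_{i\in I}$, and $\Lambda'_c=\Lambda_c$ otherwise.

(2) The subspace is open and closed because $\cH_{\sigma,j}(\Delta)$ maps to finitely many closed points of $\Spec S$. By (1), a module $D$ with an isomorphism $f(D)\simeq\Delta_{A'}$ is identified with a submodule of $\Delta_{A'}$, and this is a point of the subspace. Conversely, let $D\subset\Delta_{A'}$ be such a point. It has weights $\bh$ by Lemma \ref{lem:Hecke}. The eigenvalues of $\nabla$ on $t_\sigma\Delta_{A'}/t_\sigma D$ are the $h_{\sigma,i}$ with $i\in I$, and those on $D/t_\sigma\Delta_{A'}$ are the others. So $\Delta_{A'}=f(D)$ by (1).
\end{proof}

\subsection{Transversality of the Sen operator}
A family $D$ on $Y$ is \emph{versal} at a point $y$ if $Y\to\frX_n$ has the lifting property for surjections of finite local $L$-algebras centered at $y$. A chart is versal at all its points.

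\begin{proposition}\label{prop:transversal}
Let $D$ be a family of rank $n$ on $Y=\Sp(A)$ which is versal at $y$. Then, for all $\sigma$ and $j$, the pair $(D^m_{\Sen,\sigma},\nabla)$ is transversal over a Zariski open neighborhood of $y$.
\end{proposition}

We will bound the dimension of $\cH$ from above. The idea that an obstruction yields a proper submodule, and thereby a loss of dimension, is used in \cite{BIP} for Galois deformation rings and in \cite{Mik} for $\frX_n$ itself.

\begin{lemma}\label{lem:filtration}
Let $D$ be a family on a nonempty smooth affinoid $\cZ$. Over some nonempty affinoid subdomain, $D$ has a filtration whose graded pieces $D_i$ are $(\varphi,\Gamma)$-modules with $H^2(t\End D_{i,z})=0$ at every point $z$.
\end{lemma}
\begin{proof}
We use induction on the rank. Put $\cL=t^{-1}\cR(\epsilon)=\cR(|\mathrm N_{K/\Q_p}|_p)$, so that $H^2(t\End D_z)$ is dual to $\Hom_{\varphi,\Gamma}(D_z,D_z\otimes\cL)$. Shrink $\cZ$ so that it is connected and the cohomology groups of $\End D\otimes\cL$ are free. They then commute with base change. If $H^0$ vanishes, we are done. Otherwise there is a map $\eta:D\to D\otimes\cL$ which is nonzero at every point. No positive power of $\cL$ has a nonzero invariant at any point \cite[Prop.~6.2.8]{KPX}, so $\det\eta=0$.

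The image of $\eta$ is a torsion-free sheaf on the smooth space $\cZ\times\bbU^r$, so it is locally free outside codimension two. The locus in $\cZ\times\bbU^{[r/p,r]}$ where it is not locally free is thus an affinoid of dimension less than $\dim\cZ$. The image of this locus in the Berkovich spectrum of $\cZ$ is compact. For dimension reasons it misses the Shilov boundary. Hence it misses a nonempty affinoid subdomain, and we replace $\cZ$ by that subdomain. Applying $\varphi$, the image of $\eta$ is now locally free on all of $\cZ\times\bbU^r$. So the kernel and the image of $\eta$ are $(\varphi,\Gamma)$-modules of smaller rank. Apply the induction hypothesis to one and then to the other.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transversal}]
\emph{Step 1.} For $y'\in Y$, let $\Theta_{y'}$ be the space of pairs consisting of a tangent vector at $y'$ and a trivialization of the induced first order deformation of $D_{y'}$. Put $\rho(y')=\dim\Theta_{y'}$. There is an exact sequence
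\begin{equation}\label{eq:KS}
0\to H^0(\End D_{y'})\to\Theta_{y'}\to T_{y'}Y\to H^1(\End D_{y'}).
\end{equation}
The function $\rho$ is upper semicontinuous for the Zariski topology. Indeed, by perfectness of the Herr complex, the functor of morphisms between two families is represented by a closed subspace of a vector bundle. So the functor of isomorphisms $p_1^*D\simeq p_2^*D$ on $Y\times Y$ is represented by a rigid space $\mathcal I$. Regard it as a space over $Y$ by $p_1$. The $\Theta_{y'}$ are dual to the fibers of the pullback of $\Omega_{\mathcal I/Y}$ along the identity section.

\emph{Step 2.} We show that $\cH$ has dimension at most $\rho(y)+dn^2$ at each point above $y$. Take a reduced irreducible component through such a point. By Step 1 and Lemma \ref{lem:filtration}, it contains a nonempty smooth affinoid open $\cZ$ over which $\rho\leq\rho(y)$ and $D$ has a filtration $F_\bullet$ as in the lemma. By generic flatness we may also assume that the maps $F_i\to D/D'$ have projective cokernels on Sen modules.

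Fix $z\in\cZ$, with residue field $k$ and image $y'\in Y$. Let $\cP\subset\End D_z$ be the stabilizer of $F_\bullet$, and let $\cU\subset\cP$ consist of the elements which vanish on the graded pieces. Let $\cE\subset\cP$ be the stabilizer of $D'_z$. These are $(\varphi,\Gamma)$-modules, and $t\cP\subset\cE$.

A vector $\xi\in T_z\cZ$ gives a deformation of the triple $(D_z,F_\bullet,D'_z)$ over $k[\varepsilon]$. We claim that it is trivial if we forget $\varphi$ and $\Gamma$. The filtered module can be trivialized, since its graded pieces are projective. At each zero of $t_\sigma$, the deformation of $D'_z$ is then a linear map $\phi:\cK\to\cQ$. Flatness of the cokernels says that $\phi(\cK\cap F_i)$ lies in the image of $F_i$. In a basis adapted to both $\cK$ and $F_\bullet$, the map $\phi$ lifts to an endomorphism preserving $F_\bullet$. These endomorphisms come from one element $g\in\cP^r$, because $\cP^r/t_\sigma$ is the product of the fibers at the zeros of $t_\sigma$. Correcting the trivialization by $1+\varepsilon g$ proves the claim.

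The actions of $\varphi$ and $\Gamma$ on the deformation therefore give a cocycle with values in $\cE$. We obtain a linear map $T_z\cZ\to H^1(\cE)$. Consider the pairs consisting of a vector $\xi$ in its kernel and an equivariant trivialization of the deformed triple. They form a space of dimension at least $\dim\cZ-h^1(\cE)+h^0(\cE)$. This space injects into $\Theta_{y'}\otimes k$, since the trivialization determines the deformed submodule $D'$. Hence
\[\dim\cZ\leq\rho(y)+h^1(\cE)-h^0(\cE)=\rho(y)+d\rk\cP+h^2(\cE).\]
By duality and the choice of $F_\bullet$,
\[h^2(\cE)\leq h^2(t\cP)\leq h^2(t\,\cU)+\sum_ih^2(t\End D_{i,z})\leq\rk\cU.\]
As $\rk\cP+\rk\cU=n^2$ and $d\geq1$, the bound follows.

\emph{Step 3.} Obstructions to deforming $D_y$ lie in $H^2(\End D_y)$, see \cite[Prop.~2.30]{Nak} and its proof. By versality and the argument of \cite[Prop.~2]{Maz}, the ring $\widehat\cO_{Y,y}$ is the quotient of a power series ring in $\dim T_yY$ variables by at most $h^2(\End D_y)$ equations. The last map of \eqref{eq:KS} is surjective at $y$, so
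\[\dim T_yY-h^2(\End D_y)=\rho(y)+dn^2.\]
At a closed point of $\Gr_j(D^m_{\Sen,\sigma})^\nabla$ above $y$, the complete local ring is obtained by extending the residue field and adding $j(n-j)$ variables and $j(n-j)$ equations. By Step 2, its dimension is at most the total number of variables minus the total number of equations. So all the equations together form a regular sequence, and the section is regular above $y$. The support of its higher Koszul homology is proper over $A$. The complement of its image is the required neighborhood.
\end{proof}

\section{Translations in families for $\GL_n(K)$}\label{s:translation}

\subsection{The subregular $W$-algebra}
In this subsection and the next we work with $U=U(\gl_n)$. We identify its center with $Z$, in such a way that it acts on the Verma module of highest weight $\lambda$ by evaluation at $x_i=\lambda_i+n-i$.

Let $\fru$ be the span of the $E_{ik}$ with $i<k$ and $(i,k)\neq(1,2)$. Let $\chi$ be the character of $\fru$ which is $1$ on $E_{23},\dots,E_{n-1,n}$ and $0$ on the other $E_{ik}$. A $U$-module $N$ is a \emph{Whittaker module} if $\fru_\chi=\{y-\chi(y):y\in\fru\}$ acts locally nilpotently. We write $\Wh(N)$ for the subspace killed by $\fru_\chi$, and put
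\[\cG=U/U\fru_\chi,\qquad\cW=\Wh(\cG)=\End_U(\cG)^{\mathrm{op}}.\]
This is the finite $W$-algebra of $e=\sum_{i=2}^{n-1}E_{i+1,i}$, for the even good grading in which $E_{ik}$ has Kazhdan degree $1+\max(i,2)-\max(k,2)$. We use the following results of Premet, Skryabin and Gan--Ginzburg \cite{Pre,GG}. For good gradings see \cite[\S3]{Goo}, and for the center see \cite[Thm.~6.10]{BK}. All the objects are defined over $\Q$, so the results hold over $L$.
\begin{itemize}
\item[(W1)] For the Kazhdan filtration, $\gr\cW$ is a polynomial ring whose generators have the degrees of a homogeneous basis of the centralizer of $e$. Here these are $1,2,\dots,n-1$ together with $1,1,n-1$. In particular $\cW$ is a domain. The map $Z\to\cW$ is injective.
\item[(W2)] The right $\cW$-module $\cG$ is free. The functors $\Wh$ and $\cG\otimes_\cW-$ are inverse equivalences between Whittaker modules and $\cW$-modules.
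\item[(W3)] We have $H^i(\fru_\chi,\cG)=0$ for $i>0$.
\end{itemize}

The elements $a=E_{11}+n-2$ and $u=E_{12}$ lie in $\cW$ and satisfy $au=u(a+1)$. Let $\cD=L\langle a,u^{\pm1}\rangle$ be the algebra with this relation, the ring of differential operators on $\mathbb G_m$. Premet \cite{Pre} identified the subregular $W$-algebra with a generalized Weyl algebra of the kind studied by Hodges \cite{Hod}. We include a proof because we need the exact normalization.

\begin{proposition}\label{prop:presentation}
The algebra $\cW$ is the subalgebra of $Z\otimes_L\cD$ generated by $Z$, $a$, $u$ and $v=-u^{-1}P(a)$. Thus $\cW[u^{-1}]=Z\otimes_L\cD$, and
\[\cW=\bigoplus_{k\in\Z}u^kp_kZ[a],\qquad p_k=1\ \ (k\geq0),\qquad p_{-l}=P(a)P(a-1)\cdots P(a-l+1)\ \ (l>0).\]
\end{proposition}
\begin{proof}
Let $\cA$ be this subalgebra. It has the displayed decomposition. It is presented over $Z$ by the relations
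\[[a,u]=u,\qquad[a,v]=-v,\qquad uv=-P(a),\qquad vu=-P(a+1).\]

We first find $v$ in $\cW$. The Capelli determinant \cite{HU} gives
\[(-1)^nP(X)=\sum_{w\in\frS_n}\operatorname{sgn}(w)\,C_{w(1),1}\cdots C_{w(n),n},\qquad C_{ik}=E_{ik}+\delta_{ik}(n-i-X).\]
Let $J\subset U\fru_\chi$ be the left ideal generated by $E_{13},\dots,E_{1n}$. For $l\geq2$ and $k\geq3$ we have $[E_{1l},E_{ik}]=\delta_{li}E_{1k}\in J$. So a term with $w(l)=1$ lies in $J[X]$ if $l\geq3$, and in $(Uu+J)[X]$ if $l=2$. If $l=1$ it lies in $(a+1-X)U[X]$. Substituting $a+1$ for $X$ on the left, we get $P(a+1)\in Uu+J$. Hence $P(a+1)=-vu$ for some $v\in\cG$.

Right multiplication by $u$ on $\cG$ is $U$-linear, and it is injective by (W1) and (W2). So $v\in\cW$. The relations for $uv$ and $[a,v]$ hold after right multiplication by $u$, hence they hold. We obtain a map $\cA\to\cW$.

Its kernel is stable under $\ad a$. If it is nonzero, it therefore contains a nonzero $g(a)\in Z[a]$. It then contains $[g(a),u]=u(g(a+1)-g(a))$, and so $g(a+1)-g(a)$. By iteration it contains a nonzero element of $Z$, contrary to (W1). So the map is injective.

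Let $z_i$ be the coefficient of $X^{n-i}$ in $P$. It has Kazhdan degree at most $i$. The elements $a$ and $u$ have degree $1$, so $v$ has degree at most $n-1$. The monomials $z_1^{i_1}\cdots z_{n-1}^{i_{n-1}}a^iu^kv^l$ are linearly independent in $\cA$, because $u^kv^l=\pm u^{k-l}p_{-l}$ has degree exactly $l$ in $z_n$. By (W1) and a count of dimensions in each filtered degree, they span $\cW$.
\end{proof}

\subsection{Tensor products with exterior powers}
Let $V$ be an algebraic representation of $\GL_n$. Following \cite[Ch.~8]{BK} and \cite{Goo}, put
\[M\circledast V=\Wh\bigl((\cG\otimes_\cW M)\otimes_LV\bigr)\]
for a $\cW$-module $M$. By (W2) this functor is exact and commutes with direct sums, and $(M\circledast V)\circledast V'=M\circledast(V\otimes V')$. So it equals $B_V\otimes_\cW-$ for the bimodule $B_V=\Wh(\cG\otimes V)$. On $B_V$ the operator $\ad u$ is locally nilpotent, and $\ad a$ is diagonalizable with integer eigenvalues. The latter defines a grading.

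Choose a full flag $V_\bullet$ of $V$ stable under the upper triangular matrices. Let $k_i$ be the eigenvalue of $E_{11}$ on $V_i/V_{i-1}$. By (W3), the submodules $\Wh(\cG\otimes V_i)$ have the following property.
\begin{itemize}
\item[(F)] They filter $B_V$ by graded right $\cW$-modules stable under left multiplication by $u$. The $i$-th quotient is $\cW$, with generator in degree $k_i$ and with the usual left action of $u$.
\end{itemize}
In particular $B_V$ is a free right $\cW$-module. Also, $u$ acts bijectively on the left of $B_V^\circ=B_V\otimes_\cW\cW[u^{-1}]$, which is therefore a bimodule over $Z\otimes\cD$. Let $S_V\subset B_V^\circ$ be the $Z$-bimodule of elements commuting with $\cD$. It is an analogue of the Kostant--Whittaker reduction of \cite{BF}.

\begin{lemma}\label{lem:localization}
We have $B_V^\circ=S_V\otimes_L\cD$, and $S_V$ is a free right $Z$-module of rank $\dim V$. If $u$ is injective on $M$, there is a natural embedding
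\begin{equation}\label{eq:embedding}
M\circledast V\hookrightarrow S_V\otimes_ZM[u^{-1}].
\end{equation}
It is functorial in $V$ and compatible with $S_{V\otimes V'}=S_{V'}\otimes_ZS_V$.
\end{lemma}
\begin{proof}
Let $B^\circ_0$ be the part of degree zero, so that $B_V^\circ=\bigoplus_kB^\circ_0u^k$. The operator $b\mapsto u^{-1}bu$ on $B^\circ_0$ equals $1-u^{-1}\ad u$, so it is locally unipotent. It sends $ba$ to $u^{-1}bu\,(a+1)$. Its logarithm $\partial$ is thus locally nilpotent and satisfies $[\partial,a]=1$. It follows that $B^\circ_0=\ker\partial\otimes L[a]$, and $\ker\partial=S_V$. By (F), $B^\circ_0$ is free of rank $\dim V$ over $Z[a]$, so $S_V=B^\circ_0/B^\circ_0a$ is free over $Z$. The embedding comes from applying $B_V\otimes_\cW-$ to $M\subset M[u^{-1}]$. The last assertion follows from $B_{V\otimes V'}=B_{V'}\otimes_\cW B_V$.
\end{proof}

\begin{proposition}\label{prop:bimodule}
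Let $V=\wedge^jL^n$. Then $S_V\simeq S$, where $Z$ acts on the right by the inclusion and on the left by $P\mapsto P^\sharp$. If $u$ is injective on $M$, then \eqref{eq:embedding} identifies
\[M\circledast V=uM_S+Q(a)M_S.\]
\end{proposition}
\begin{proof}
The case $j=0$ is trivial, so let $j\geq1$.

\emph{Step 1: the bimodule $S_V$.} The two actions of $Z$ on $B=B_V$ come from the map $Z\otimes Z\to U\otimes\End V$ given by the coproduct and by $z\mapsto z\otimes1$. The tensor product of a generic Verma module with $V$ is a direct sum of Verma modules. Their parameters are obtained by adding $1$ to $j$ of the $x_i$. So the kernel of the map $Z\otimes Z\to S$ given by $(P^\sharp,P)$ kills this tensor product. As $U$ acts faithfully on the sum of the generic Verma modules, this kernel maps to zero in $U\otimes\End V$. By Lemma \ref{lem:symmetric}(1), both $B$ and $S_V$ are $S$-modules.

The module $S_V$ is finite free over $Z$, hence maximal Cohen--Macaulay over the polynomial ring $S$, hence projective over $S$. Its rank is one, so $S_V\simeq S$. We fix such an isomorphism.

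\emph{Step 2: the lattice.} Now $B\subset S\otimes\cD$. Its part of degree $k$ is $u^k$ times an ideal of $S[a]$. This ideal is free over $Z[a]$ by (F), so it is principal by the argument of Step 1. Write
\[B=\bigoplus_ku^kg_kS[a].\]
Among the $k_i$, the value $1$ occurs $\binom{n-1}{j-1}$ times and the others are $0$. So $B$ and $B_V^\circ$ agree in degrees $k\geq1$, where we take $g_k=1$. Since $uB\subset B$, the quotient $q_k=g_{k-1}/g_k$ lies in $S[a]$, and $(B/uB)_k\simeq S[a]/q_k$.

We have $P^\sharp(a)B=uvB\subset uB$. Hence $q_k$ divides $P^\sharp(a+k)$, and we may take it monic. On the other hand, (F) shows that $(B/uB)_k$ is a successive extension of the modules $(\cW/u\cW)_{k-k_i}$. By Proposition \ref{prop:presentation}, $(\cW/u\cW)_l$ is $Z[a]/P(a+l)$ for $l\leq0$ and zero for $l>0$.

For $k\leq0$, the $Z$-rank of $S[a]/q_k$ is thus $n\binom nj$. So $q_k$ has degree $n$, and $q_k=Q(a+k-1)\bar Q(a+k)$. For $k=1$, the rank is $n\binom{n-1}{j-1}=j\binom nj$, and the module is killed by a power of $P(a)$. So $q_1$ is a divisor of degree $j$ of $Q(a)\bar Q(a+1)$ which is prime to $\bar Q(a+1)$. That is, $q_1=Q(a)$. Multiplying these together,
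\[g_{-l}=Q(a-l)\,p_{-l}\qquad(l\geq0).\]
Since $Q(a)u^{-l}=u^{-l}Q(a-l)$ and $g_{-l}$ divides $p_{-l-1}$, this says that $B=u\cW_S+Q(a)\cW_S$. The proposition follows.
\end{proof}

\subsection{$(\varphi,\Gamma,\cW)$-modules}
We return to $\frg=\gl_n^\Sigma$. Everything above applies factor by factor to $\cW_\Sigma=\cW^{\otimes\Sigma}$ and $\cG_\Sigma=\cG^{\otimes\Sigma}$. We write $a_\sigma,u_\sigma,v_\sigma,P_\sigma$ for the elements of the $\sigma$-factor. The ideal $\frm_\bh$ of $Z(\frg)=Z^{\otimes\Sigma}$ is the one at which $P_\sigma=\prod_i(X-h_{\sigma,i})$ for all $\sigma$. When $\sigma$ is fixed, $M_S$ is formed using the $\sigma$-factor.

\begin{definition}
A \emph{$(\varphi,\Gamma,\cW)$-module} over $\cR_A$ is a $(\varphi,\Gamma)$-module $M$ of any rank, with an action of $Z(\frg)$ by endomorphisms such that $P_\sigma(\nabla)M\subset t_\sigma M$ for all $\sigma$. A $(\varphi,\Gamma)$-module of rank $n$ has a \emph{standard} such structure, in which $P_\sigma$ acts as its $\sigma$-Sen polynomial.
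\end{definition}

The standard structure satisfies the condition by Cayley--Hamilton. For a $(\varphi,\Gamma,\cW)$-module $M$ we put
\[\Rees(M)=\bigoplus_{k\in\Z^\Sigma}t^{-k}M\cdot u^k\ \subset\ M[1/t][u_\sigma^{\pm1}:\sigma\in\Sigma].\]
Let $u_\sigma$ act by multiplication, and let $a_\sigma$ act in degree $k$ by $\nabla+k_\sigma$. For a polynomial $g$ and $x\in M$ we have
\begin{equation}\label{eq:shift}
g(\nabla+k_\sigma)(t^{-k}x)\equiv t^{-k}g(\nabla)x\pmod{t_\sigma t^{-k}M}.
\end{equation}
Taking $g=P_\sigma$, we see that $\Rees(M)$ is stable under $v_\sigma$. By Proposition \ref{prop:presentation} it is a $\cW_\Sigma$-module. We define the $U(\frg)$-module
\[\bbM(M)=\cG_\Sigma\otimes_{\cW_\Sigma}\Rees(M).\]

Let $V$ be an algebraic representation of $\GL_n^\Sigma$. By \eqref{eq:embedding}, $\Rees(M)\circledast V$ is a graded submodule of $(S_V\otimes_{Z(\frg)}M)[1/t][u_\sigma^{\pm1}]$. We denote its part of degree zero by
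\[M\circledast V\subset S_V\otimes_{Z(\frg)}M[1/t].\]
On the right side $\cR_A$, $\varphi$ and $\Gamma$ act through $M[1/t]$, and $Z(\frg)$ acts on the left of $S_V$.

\begin{proposition}\label{prop:tensor}
The space $M\circledast V$ is a $(\varphi,\Gamma,\cW)$-module of rank $\rk M\cdot\dim V$, and its formation commutes with arbitrary base change. We have
\[\Rees(M)\circledast V=\Rees(M\circledast V),\qquad\bbM(M)\otimes_LV=\bbM(M\circledast V).\]
Moreover
\begin{equation}\label{eq:lattice}
M\circledast\wedge^j_\sigma=t_\sigma M_S+Q(\nabla)M_S.
\end{equation}
\end{proposition}
\begin{proof}
First let $V=\wedge^j_\sigma$. By Proposition \ref{prop:bimodule} and \eqref{eq:shift}, the part of degree $k$ of $\Rees(M)\circledast V$ is
\[t_\sigma t^{-k}M_S+Q(\nabla+k_\sigma)t^{-k}M_S=t^{-k}\bigl(t_\sigma M_S+Q(\nabla)M_S\bigr).\]
This gives \eqref{eq:lattice} and the identity of Rees modules. The operator $\nabla$ is $\cR_A$-linear on $M/t_\sigma M$ and makes it a $Z_1$-module. So we have an exact sequence of $\cR_A$-modules, compatible with $\varphi$ and $\Gamma$:
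\begin{equation}\label{eq:sequence}
0\to M\circledast\wedge^j_\sigma\to M_S\to(S[X]/Q)\otimes_{Z_1}M/t_\sigma M\to0.
\end{equation}
By Lemma \ref{lem:symmetric}, the last term is a sum of copies of $M/t_\sigma M$. As $t_\sigma$ is a nonzerodivisor for every coefficient algebra, the first term is a $(\varphi,\Gamma)$-module and commutes with base change. The same holds over $\cR_A^r$ and $\cR_A^{[s,r]}$. It is a $(\varphi,\Gamma,\cW)$-module because its Rees module is stable under $\cW_\Sigma$.

For $j=n$ we get $M\circledast\det_\sigma=t_\sigma M$, and hence $M\circledast\det_\sigma^{-1}=t_\sigma^{-1}M$. By Lemma \ref{lem:localization}, the assertions pass to tensor products, direct sums and direct summands of representations. Every $V$ arises in this way from the $\wedge^j_\sigma$ and $\det_\sigma^{-1}$. The identity for $\bbM$ follows from (W2).
\end{proof}

\begin{remark}\label{rem:Ding}
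If $K=\Q_p$, then $M$ is itself a $\cW$-module by \eqref{eq:operators}, and $\Rees(M)=M\otimes_LL[(u/t)^{\pm1}]$. The two meanings of $M\circledast V$ then agree.

If also $n=2$, then $\fru=0$, $\cW=U(\gl_2)$, $v=E_{21}$ and $M\circledast V=M\otimes_LV$. Let us check that the $(\varphi,\Gamma)$-structure is that of \cite[Prop.~2.1]{Ding23} and \cite[\S4]{Wu}. It suffices to take the standard representation $V=Le_1\oplus Le_2$. In $B_V$, the elements $1\otimes e_1$ and $1\otimes e_2$ have degrees $1$ and $0$. The first commutes with $u$ and equals $[u,1\otimes e_2]$. So they are $su$ and $s'-sa$ for some $s,s'\in S$, and \eqref{eq:embedding} is
\[m_1\otimes e_1+m_2\otimes e_2\mapsto s(tm_1-\nabla m_2)+s'm_2.\]
In Ding's structure, $\varphi$ and $\Gamma$ fix $e_2$ and act on $e_1$ as on $t$. An element $g\in\cR_A$ acts by $(m_1,m_2)\mapsto(gm_1+t^{-1}\nabla(g)m_2,\,gm_2)$. The displayed map commutes with these actions.
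\end{remark}

\subsection{Translation functors}
Let $M$ be a $(\varphi,\Gamma,\cW)$-module killed by a power of $\frm_\bh$. With $V$ as in \S\ref{ss:introweights}, put
\[T_\bh^{\bh'}M=\pr_{\bh'}(M\circledast V).\]
We recall Kostant's theorem \cite[\S2]{BG}: tensoring with $V$ takes a module with generalized infinitesimal character $\frm_\bh$ to a direct sum of modules with characters $\frm_{\bh+\nu}$, where $\nu$ runs over the weights of $V$. So $T_\bh^{\bh'}M$ is a direct summand of $M\circledast V$. It is a $(\varphi,\Gamma,\cW)$-module, it commutes with base change, and
\[\bbM(T_\bh^{\bh'}M)=T_\bh^{\bh'}\bbM(M).\]
For $k\in\Z^\Sigma$ we have $T_\bh^{\bh+k}M=t^kM$. Twisting by a power of $\det$ therefore lets us assume that all entries of $\bh-\bh'$ are nonnegative. The next lemma is a form of the usual composition rule for translation functors.

\begin{lemma}\label{lem:chain}
Let $\bh\succeq\bh'$, and suppose that $\nu=\bh-\bh'$ has nonnegative entries. There is a chain $\bh'=\bh^0\preceq\dots\preceq\bh^N=\bh$ of elementary pairs such that, on $(\varphi,\Gamma,\cW)$-modules,
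\[T_{\bh'}^\bh\simeq T_{\bh^{N-1}}^{\bh^N}\cdots T_{\bh^0}^{\bh^1},\qquad T_\bh^{\bh'}\simeq T_{\bh^1}^{\bh^0}\cdots T_{\bh^N}^{\bh^{N-1}}.\]
\end{lemma}
\begin{proof}
We treat one embedding at a time and drop it from the notation. Put $N=\max_i\nu_i$ and $h^l_i=h'_i+\min(\nu_i,l)$. Suppose that $i<i'$ and $h_i-h_{i'}\in\Z$. Then $h^l_{i'}-h^l_i$ is a monotone function of $l$ which is nonnegative at both ends. If it vanishes at $l=N$, it vanishes identically. So each $\bh^l$ is dominant and $\bh^l\succeq\bh^{l-1}$.

The weights $\omega_l=\bh^l-\bh^{l-1}$ lie in a common closed Weyl chamber. Let $V$ be the tensor product of the corresponding exterior powers. All its weights have Euclidean norm at most $|\nu|$. Those in $W\nu$ have multiplicity one and lie in the irreducible summand with extremal weight $\nu$.

Suppose that $\bh'+\sum_l\omega'_l=w\bh$, with $\omega'_l\in W\omega_l$ and $w\in W$. Then $w$ preserves the partition of the indices by the classes of $h_i$ modulo $\Z$. The rearrangement inequality in each class gives $|w\bh-\bh'|\geq|\nu|$, with equality only if $w\bh\in W_{\bh'}\bh$. So we may take $w\in W_{\bh'}$, and then $\sum_l\omega'_l=w\nu$. By multiplicity one, $\omega'_l=w\omega_l$. Hence $\bh'+\omega'_1+\dots+\omega'_l=w\bh^l$ for all $l$.

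By Kostant's theorem, $\pr_\bh(-\circledast V)$ therefore equals both $T_{\bh'}^\bh$ and the composite in the statement. The other direction is proved in the same way, with $\bh$ and $\bh'$ exchanged and with the weights $-\omega_l$.
\end{proof}

\begin{proposition}\label{prop:elementary}
Let $\bh\succeq\bh'$ be elementary of type $(\sigma,I)$.
\begin{enumerate}
\item If $M$ is killed by a power of $\frm_{\bh'}$, then $T_{\bh'}^\bh M$ is the $\frn$-primary part of $M\circledast\wedge^j_\sigma$. Its rank is $|W_{\bh'}/W_\bh|\rk M$.
\item If $D\in(\frX_n)^\wedge_\bh(A)$, then $T_\bh^{\bh'}D=f_{\bh,\bh'}(D)$, with its standard structure.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem:symmetric}(1), a maximal ideal of $S$ is determined by the values of $P$ and $P^\sharp$. At $\frn$ their roots are $\bh'_\sigma$ and $\bh_\sigma$. This proves the first claim. The local degree of $S$ over $Z$ at $\frn$ is the index in $W_{\bh'}$ of the stabilizer of $I$, and this stabilizer is $W_\bh$.

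(2) We must tensor with $\wedge^{n-j}_\sigma\otimes\det_\sigma^{-1}$. So we use the ring $S$ for $n-j$. As in (1), $\pr_{\bh'}$ selects one maximal ideal of it, the one at which
\[Q=\prod_{i\notin I}(X-h_{\sigma,i}),\qquad\bar Q=\prod_{i\in I}(X-h_{\sigma,i}).\]
These polynomials are coprime. By Hensel's lemma the corresponding factor of $A_S$ is $A$. So \eqref{eq:lattice} gives
\[T_\bh^{\bh'}D=t_\sigma^{-1}\bigl(t_\sigma D+Q(\nabla)D\bigr),\]
where $Q\bar Q$ is now the lifted factorization of the Sen polynomial in $A[X]$. This is $f_{\bh,\bh'}(D)$ by Lemma \ref{lem:elementary}(1). The polynomial $P_\sigma$ acts as $P^\sharp(X+1)$, which is its $\sigma$-Sen polynomial by Lemma \ref{lem:Hecke}.
\end{proof}

\section{Geometric translations for $\GL_n(K)$}\label{s:geometric}

Direct images are understood as in \cite[\S5.1]{Wu}. For a proper map $g$, we push the vector bundle $M^r$ forward along $g\times\bbU^r$. The formula $Rg_*M\simeq M_0$ means that, locally on the base and for all small $r$, the higher direct images vanish and $g_*M^r\simeq M_0^r$, compatibly with $\varphi$, $\Gamma$ and $Z(\frg)$. Families of rank $n$ carry their standard structure.

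\subsection{Direct image along a Hecke correspondence}

\begin{theorem}\label{thm:Hecke}
Let $D$ be a family of rank $n$ on a rigid space $Y$. Let $D'$ be the universal submodule on $\pi:\cH_{\sigma,j}(D)\to Y$. Over the Zariski open subset where $(D^m_{\Sen,\sigma},\nabla)$ is transversal, there is a natural isomorphism
\[D\circledast\wedge^j_\sigma\simeq R\pi_*D'.\]
This subset contains every point at which $D$ is versal. In particular it is all of $Y$ if $Y$ is a chart.
\end{theorem}
\begin{proof}
The last two assertions are Proposition \ref{prop:transversal}. For the first, assume that $Y=\Sp(A)$ and that transversality holds everywhere. We work on an annulus $\bbU^{[s,r]}$. By relative GAGA \cite[Thm.~B.5]{Wu} we may compute on the scheme $\cH\otimes_A\cR_A^{[s,r]}$. There we have an exact sequence
\[0\to D'^{[s,r]}\to\pi^*D^{[s,r]}\to\bigoplus_m\cQ_m\to0.\]
Here $m$ runs over the finitely many levels of zeros of $t_\sigma$ in the annulus, and $\cQ_m$ is the tautological quotient on $\Gr_j(D^m_{\Sen,\sigma})^\nabla$.

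The map $A_S\to R\pi_*\cO_\cH$ is an isomorphism. Indeed, by Lemma \ref{lem:Hecke} and Proposition \ref{prop:GS}, it becomes one after the faithfully flat extension $A\to A_{\sigma,m}$. By flat base change and the projection formula, $R\pi_*\pi^*D^{[s,r]}=D_S^{[s,r]}$. By Proposition \ref{prop:GS} again, $R\pi_*$ takes the second map of the sequence to the natural surjection
\[D_S^{[s,r]}\to\bigoplus_m(S[X]/Q)\otimes_{Z_1}D^m_{\Sen,\sigma}.\]
So $R\pi_*D'^{[s,r]}$ is its kernel, placed in degree zero. By \eqref{eq:sequence} this kernel is $(D\circledast\wedge^j_\sigma)^{[s,r]}$.

These isomorphisms are restrictions of the canonical map $D_S\to\pi_*\pi^*D$. Hence they glue, are $S$-linear, commute with $\varphi$ and $\Gamma$, and are natural in $Y$. On both sides $P_\sigma$ acts as $P^\sharp$, by Proposition \ref{prop:bimodule} and Lemma \ref{lem:Hecke}. The other Sen polynomials do not change.
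\end{proof}

\begin{remark}
Some condition on the family is necessary. Let $Y$ be a point, let $D$ be de Rham of weight $0$, and let $0<j<n$. Then $\cH$ is a Grassmannian and $R\pi_*D'=t_\sigma D$ has rank $n$, whereas $D\circledast\wedge^j_\sigma$ has rank $n\binom nj$.
\end{remark}

\subsection{Direct image and translation}
Let $\Delta$ be a family of rank $n$ on a rigid space $Y$. Let $Y_1\subset Y$ be a Zariski closed subspace, at every point of which $\Delta$ is versal and has weights $\bh'$. We call the completion $\frY=\varinjlim_kY_k$ of $Y$ along $Y_1$ a \emph{formal chart of weight $\bh'$}. The basic example is $Y\times_{\frX_n}(\frX_n)^\wedge_{\bh'}$ for a chart $Y$. As in \cite[\S5]{Wu}, a module on $\frY$ is a compatible system of modules on the $Y_k$, locally with a common radius $r$. Its tensor products and translations are formed on each $Y_k$.

\begin{lemma}\label{lem:commute}
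Let $g$ be a proper map of formal rigid spaces. Let $M$ and $M_0$ be $(\varphi,\Gamma,\cW)$-modules with $Rg_*M\simeq M_0$, on which $\frm_{\bh'}$ is topologically nilpotent. If $\bh\succeq\bh'$ is elementary, then $Rg_*T_{\bh'}^\bh M\simeq T_{\bh'}^\bh M_0$.
\end{lemma}
\begin{proof}
Since $t_\sigma$ is injective on $M$ and $M_0$, we have $Rg_*(M/t_\sigma M)=M_0/t_\sigma M_0$. The ring $S$ is finite free over $Z$, and $S[X]/Q$ is finite free over $Z_1$. Applying $Rg_*$ to \eqref{eq:sequence}, we get an $S$-linear isomorphism $Rg_*(M\circledast\wedge^j_\sigma)\simeq M_0\circledast\wedge^j_\sigma$. Let $\widehat Z$ be the completion of $Z$ at $\bh'_\sigma$. The idempotent of $S\otimes_Z\widehat Z$ belonging to $\frn$ acts compatibly on both sides. It cuts out the translations, by Proposition \ref{prop:elementary}(1).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bh\succeq\bh'$.
\begin{enumerate}
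\item For every $D\in(\frX_n)^\wedge_\bh(A)$ there is an isomorphism of $(\varphi,\Gamma,\cW)$-modules
\[T_\bh^{\bh'}D\simeq f_{\bh,\bh'}(D),\]
functorial in $D$ and compatible with base change.
\item Let $(\frY,\Delta)$ be a formal chart of weight $\bh'$. Let $D$ be the universal module on $\widetilde\frY=\frY\times_{(\frX_n)^\wedge_{\bh'}}(\frX_n)^\wedge_\bh$. Then $(\widetilde\frY,D)$ is a formal chart of weight $\bh$, the projection $f:\widetilde\frY\to\frY$ is proper, and there is an isomorphism
\[T_{\bh'}^\bh\Delta\simeq Rf_*D\]
of $(\varphi,\Gamma,\cW)$-modules of rank $n\,|W_{\bh'}/W_\bh|$, natural in $\frY$.
\end{enumerate}
\end{theorem}
\begin{proof}
Adding $k\in\Z^\Sigma$ to a weight amounts to multiplication by $t^k$, both for translation and for change of weights. So we may assume that $\bh-\bh'$ has nonnegative entries, and fix a chain as in Lemma \ref{lem:chain}. Part (1) then follows from Proposition \ref{prop:elementary}(2) and the transitivity of the maps $f_{\bh,\bh'}$. The rank in (2) is given by Proposition \ref{prop:elementary}(1).

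We prove the rest of (2) first for an elementary pair. Let $\cH^\wedge$ be the completion of $\cH_{\sigma,j}(\Delta)$ along $\pi^{-1}(Y_1)$. By Lemma \ref{lem:elementary}(2), $\widetilde\frY$ is the open and closed part of $\cH^\wedge$ on which $\frn$ is topologically nilpotent, and $D$ is the universal submodule. Thus $f$ is proper, and $\widetilde\frY$ is the completion of a rigid space along a closed subspace. The lifting property of $\frY\to(\frX_n)^\wedge_{\bh'}$ is inherited by its base change $\widetilde\frY\to(\frX_n)^\wedge_\bh$. So $\widetilde\frY$ is a formal chart.

Theorem \ref{thm:Hecke} applies over a Zariski open neighborhood of $Y_1$. By the theorem on formal functions \cite[Cor.~B.6]{Wu}, applied on each closed annulus, we get an $S$-linear isomorphism $\Delta\circledast\wedge^j_\sigma\simeq R\pi_*D$ for $\pi:\cH^\wedge\to\frY$. Apply the idempotent belonging to $\frn$. On the left it cuts out $T_{\bh'}^\bh\Delta$, and on the right it cuts out $Rf_*D$.

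In general we use induction on the length $N$ of the chain. Put $\bh''=\bh^{N-1}$ and factor $f$ as
\[\widetilde\frY\xrightarrow{\ f_1\ }\frY''=\frY\times_{(\frX_n)^\wedge_{\bh'}}(\frX_n)^\wedge_{\bh''}\xrightarrow{\ g\ }\frY.\]
Let $D''$ be the universal module on $\frY''$. By induction, $\frY''$ is a formal chart, $g$ is proper, and $Rg_*D''$ is obtained from $\Delta$ by the first $N-1$ translations. The elementary case applies to $f_1$. Together with Lemmas \ref{lem:commute} and \ref{lem:chain}, it gives
\[Rf_*D\simeq Rg_*T_{\bh''}^\bh D''\simeq T_{\bh''}^\bh Rg_*D''\simeq T_{\bh'}^\bh\Delta.\]
Each of these maps is natural in $\frY$.
\end{proof}

Since $\cG_\Sigma$ is free over $\cW_\Sigma$, the module $\bbM(M)$ is a direct sum of modules $t^kM$, functorially in $M$. We sheafify it, and form its completions and pullbacks, summand by summand.

\begin{corollary}\label{cor:M}
In the situation of Theorem \ref{thm:main}(2), there are isomorphisms of sheaves of $U(\frg)$-modules
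\[T_\bh^{\bh'}\bbM(D)\simeq f^*\bbM(\Delta),\qquad T_{\bh'}^\bh\bbM(\Delta)\simeq Rf_*\bbM(D).\]
The wall-crossing of the universal module is $T_{\bh'}^\bh T_\bh^{\bh'}D\simeq f^*Rf_*D$.
\end{corollary}
\begin{proof}
The functor $\bbM$ commutes with translations by Proposition \ref{prop:tensor}. It commutes with $f^*$ by definition, and with $Rf_*$ because $f$ is quasi-compact and separated. Now apply Theorem \ref{thm:main}. For the last formula, use also that translation commutes with $f^*$.
\end{proof}

\subsection{Specialization to points}
Translation commutes with base change. So the fiber of $Rf_*D$ at a point $y$ of a formal chart is $T_{\bh'}^\bh\Delta_y$, and \eqref{eq:lattice} computes it. We record one case, taking $K=\Q_p$ to simplify the notation. For $n=2$, part (2) is \cite[Prop.~2.19(4)]{Ding23}.

\begin{proposition}
Let $K=\Q_p$ and $\bh\succeq\bh'$. Let $\Delta$ be a $(\varphi,\Gamma)$-module of rank $n$ over $\cR_L$ with weights $\bh'$.
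\begin{enumerate}
\item The Sen weights of $T_{\bh'}^\bh\Delta$ are those in $\bh$, each repeated $|W_{\bh'}/W_\bh|$ times.
\item If $\bh'=0$ and $\Delta$ is de Rham, then as $(\varphi,\Gamma)$-modules
\[T_0^\bh\Delta\simeq\bigoplus_{\bh''\in W\bh}t^{h''_1}\Delta.\]
For regular $\bh$ this is $\bigoplus_i(t^{h_i}\Delta)^{\oplus(n-1)!}$.
\end{enumerate}
\end{proposition}
\begin{proof}
After a twist we argue along a chain as in Lemma \ref{lem:chain}.

(1) Consider an elementary pair, put $e=|W_{\bh'}/W_\bh|$, and let $M$ be killed by a power of $\frm_{\bh'}$. Suppose that its Sen module $N$ has the weights $\bh'$ repeated $\kappa$ times. By \eqref{eq:sequence} and Lemma \ref{lem:symmetric}, the Sen module of $T_{\bh'}^\bh M$ is an extension of the $\frn$-part of $N_S/\bar QN_S$ by the $\frn$-part of $t\,(N_S/QN_S)$.

Let $c$ occur $\mu>0$ times in $\bh'$, of which $\mu'$ times at indices in $I$. Over $\widehat Z$, the completion of $Z_1$ at $(\bh',c)$ has rank $\mu$, and that of $S[X]/Q$ at $(\frn,c)$ has rank $e\mu'$. The second is free over the first. So $c$ has multiplicity $\kappa e\mu'$ in the $\frn$-part of $N_S/QN_S$. In the same way it has multiplicity $\kappa e(\mu-\mu')$ in that of $N_S/\bar QN_S$. Thus $T_{\bh'}^\bh M$ has the weights $\bh$ repeated $\kappa e$ times.

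(2) Here $\nabla\Delta\subset t\Delta$, so $\nabla=k$ on $t^k\Delta/t^{k+1}\Delta$. Suppose that $M=\sum_kJ_k\otimes_Lt^k\Delta$, where $J_\bullet$ is a finite increasing filtration of a finite dimensional $Z$-module by submodules. Then
\[tM_S+Q(\nabla)M_S=\sum_k\bigl((J_{k-1})_S+Q(k)(J_k)_S\bigr)\otimes_Lt^k\Delta\]
has the same form, and so does its $\frn$-part. Hence $T_0^\bh\Delta$ has this form. Splitting the filtration over $L$ shows that it is a direct sum of modules $t^k\Delta$. The multiplicities are determined by (1).
\end{proof}

\end{document}
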